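\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Analytic structure of MC orbitals]{An elementary proof of the
analytic structure of multiconfiguration orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Fournais, M.~and
T.~Hoffmann-Ostenhof, and S\o rensen: Near a nucleus at $R\in\R^3$,
each orbital of a solution to the multiconfiguration (in particular,
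Hartree--Fock) equations of a molecule equals
\[
  \varphi^{(1)}(\bx)+|\bx-R|\,\varphi^{(2)}(\bx)
\]
with $\varphi^{(1)},\varphi^{(2)}$ real analytic. We use neither the
Kustaanheimo--Stiefel transformation nor any analyticity theorem for
elliptic equations. The Dirichlet problem on a small ball is solved by
contraction in an algebra of series in $\bx-R$ and $|\bx-R|$, and the
maximum principle identifies the result with the given solution.
\end{abstract}

\maketitle

\section{Introduction and results}

Let nuclei of charges $Z_1,\ldots,Z_L>0$ be placed at distinct points
$R_1,\ldots,R_L$ of $\R^3$. The energy of $N$ electrons moving in their
field is described by the operator
\begin{gather*}
  H=\sum_{j=1}^N\big(-\Delta_j+V(\bx_j)\big)
    +\sum_{i<j}\frac1{|\bx_i-\bx_j|}\,,\\
  V(\bx)=-\sum_{k=1}^L\frac{Z_k}{|\bx-R_k|}\,,
\end{gather*}
on antisymmetric functions in $L^2(\R^{3N})$. We suppress spin.

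In the \emph{multiconfiguration method} of rank $M\ge N$, the quadratic
form of $H$ is restricted to normalized linear combinations
\[
  \Psi=\sum_{I=\{i_1<\cdots<i_N\}}c_I\,
  \varphi_{i_1}\wedge\cdots\wedge\varphi_{i_N}
\]
of Slater determinants formed from $L^2$-orthonormal \emph{orbitals}
$\varphi_1,\ldots,\varphi_M\in W^{1,2}(\R^3)$. Varying the orbitals and
the coefficients leads to the \emph{multiconfiguration equations}
\begin{gather}
  \gamma_i(-\Delta+V)\varphi_i
  +\sum_{j,a,b=1}^M A_{ijab}W_{ab}\,\varphi_j
  =\sum_{j=1}^M\lambda_{ij}\varphi_j\,,\quad 1\le i\le M\,,
  \label{eq:MC1}\\
  \sum_J H_{IJ}c_J=Ec_I\quad\text{for all } I\,,\label{eq:MC2}
\end{gather}
where
\[
  W_{ab}(\bx)=\int_{\R^3}
  \frac{\varphi_a(\by)\overline{\varphi_b(\by)}}{|\bx-\by|}\,d\by\,;
\]
see \cite{Friesecke2,Lewin}. All we shall use is that $\gamma_i>0$ and
$A_{ijab},\lambda_{ij}\in\C$ are constants, and that the
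$\varphi_i\in W^{1,2}(\R^3)$ satisfy \eqref{eq:MC1} as distributions.
The matrix eigenvalue problem \eqref{eq:MC2} plays no role. The case
$M=N$ is \emph{Hartree--Fock theory}. For $\sum_kZ_k>N-1$, solutions
were constructed by Lieb and Simon \cite{LiebSimon} and Lions
\cite{Lions} when $M=N$, and by Friesecke \cite{Friesecke2} and Lewin
\cite{Lewin} in the multiconfiguration case.

Lieb and Simon also showed that Hartree--Fock orbitals are Lipschitz
continuous, and smooth except at the nuclei. Analyticity away from the
nuclei is due to Lewin (in the preprint version of \cite{Lewin}); see
also \cite{Friesecke}. At the nuclei, asymptotic expansions for certain
Hartree--Fock solutions were found by Flad, Schneider and Schulze
\cite{FSS}, and weighted analytic estimates by Maday and Marcati
\cite{MM}. For the linear one-particle Schr\"odinger equation, the exact
form of the singularity was determined by Hill \cite{Hill}. Fournais,
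M.~and T.~Hoffmann-Ostenhof, and S\o rensen extended Hill's result to
many particles \cite{KS}, and then to the nonlinear system
\eqref{eq:MC1}. The purpose of this paper is to give an elementary proof
of the latter theorem, \cite[Theorem~1.2]{MC}.

\begin{thm}\label{thm:main}
Suppose that $\{(c_I);\varphi_1,\ldots,\varphi_M\}$ solves
\eqref{eq:MC1}--\eqref{eq:MC2}, and let $1\le j\le M$ and $1\le k\le L$.

Then on some open ball centred at $R_k$ one has
\begin{equation}\label{eq:structure}
  \varphi_j(\bx)=\varphi^{(1)}_{j,k}(\bx)
  +|\bx-R_k|\,\varphi^{(2)}_{j,k}(\bx)\,,
\end{equation}
where $\varphi^{(1)}_{j,k}$ and $\varphi^{(2)}_{j,k}$ are complex-valued
real analytic functions on that ball.
\end{thm}

\begin{remark}
The proof in \cite{MC}, which is the only earlier one known to us, rests
on three results established elsewhere.
\begin{enumerate}
\item[(i)] Weak solutions lift under the Kustaanheimo--Stiefel map
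$\R^4\to\R^3$ to weak solutions of a system without singularity
\cite{KS}.
\item[(ii)] Solutions of analytic nonlinear elliptic systems are
analytic \cite{Morrey}. (See \cite{Kato,Blatt} for shorter treatments of
scalar equations, by inductive estimates on derivatives of all orders.)
\item[(iii)] A function whose lift is analytic has the form
\eqref{eq:structure} \cite[Proposition~4.1]{KS}.
\end{enumerate}
None of these is used below, and no derivative of the solution of order
greater than two is estimated. The textbook facts about the Laplacian
that we need are listed in Appendix~\ref{sec:app}.
\end{remark}

\begin{remark}
Several ideas in our proof are borrowed. Proving analyticity by solving
a Dirichlet problem on a small disc through successive approximations in
a class of series, and then appealing to uniqueness, goes back to Picard
and to Bernstein \cite{Bernstein}. Banach algebras on the disc adapted
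to the Dirichlet Laplacian are used by Arioli and Koch \cite{AK}.
Expansions in powers of the radius and spherical harmonics are
traditional for Coulomb problems \cite{FSS,Morgan}, and series of the
type \eqref{eq:A} below occur in the proof of (iii), once the lift is
known to be analytic. We treat the $W_{ab}$ as additional unknowns, as
is done in \cite{MC,Friesecke,Lewin}. What we add is the norm in
\eqref{eq:A} and Lemma~\ref{lem:Dirichlet}, which allow the classical
scheme to be run directly at the nucleus.
\end{remark}

As in \cite{MC}, the theorem carries over to the \emph{density}
\[
  \rho(\bx)=N\int_{\R^{3N-3}}|\Psi(\bx,\bx_2,\ldots,\bx_N)|^2
  \,d\bx_2\cdots d\bx_N\,.
\]
Indeed, $\rho$ is a linear combination of the products
$\varphi_i\overline{\varphi_j}$, and the form \eqref{eq:structure} is
preserved under sums, products and complex conjugation.

\begin{cor}
Near each $R_k$, the density of a solution to
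\eqref{eq:MC1}--\eqref{eq:MC2} equals $\rho_1+|\bx-R_k|\,\rho_2$ with
real-valued, real analytic $\rho_1$ and $\rho_2$.
\end{cor}

\section{Proof of the main theorem}\label{sec:proof}

We introduce a Banach algebra $\cA$ of functions on the unit ball and
show that the rescaled orbitals belong to it. The form
\eqref{eq:structure} is then read off from
Proposition~\ref{prop:split} at the end of the section.

Let $B\subset\R^3$ be the closed unit ball and $S$ its boundary, and
write $\bx=r\omega$ with $r=|\bx|$ and $\omega\in S$. The symbols
$\|\cdot\|_2$ and $\|\cdot\|_\infty$ denote norms on $S$, whose surface
measure is normalized to have mass one. Let $\Delta_S$ be the
Laplace--Beltrami operator of $S$, let $\cH_\ell$ be the space of real
spherical harmonics of degree $\ell$, and let
$\cP_n=\cH_0\oplus\cdots\oplus\cH_n$ be the space of restrictions to $S$
of real polynomials of degree at most $n$. Differential equations on $B$
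are meant in the sense of distributions in its interior.

Define $\cA$ to be the space of functions on $B$ of the form
\begin{equation}\label{eq:A}
  f(r\omega)=\sum_{n=0}^\infty r^nf_n(\omega)\,,\quad f_n\in\cP_n\,,
  \qquad \|f\|_{\cA}:=\sum_{n=0}^\infty\|f_n\|_\infty<\infty\,.
\end{equation}
The $f_n(\omega)$ are determined by $f$, being Taylor coefficients in
$r$. Thus $\cA$ is an $\ell^1$-sum of finite-dimensional spaces, and is
complete. Since $\cP_n\cP_{n'}\subset\cP_{n+n'}$, we have
$\|fg\|_{\cA}\le\|f\|_{\cA}\|g\|_{\cA}$. Moreover $\cA\subset C(B)$ with
$\|f\|_{C(B)}\le\|f\|_{\cA}$, and the functions $1$, $x_1$, $x_2$, $x_3$
and $|\bx|$ belong to $\cA$ and have norm one.

\begin{lemma}\label{lem:Dirichlet}
{\rm (a)} There is a linear map $T:\cA\to\cA$ such that
\[
  \Delta Tf=\frac{f}{|\bx|}\,,\qquad Tf|_S=0\,,\qquad
  \|Tf\|_{\cA}\le\|f\|_{\cA}\,.
\]

\noindent{\rm (b)} If $g\in C(S)$ is real and $\Delta_Sg\in L^2(S)$,
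there is $h\in\cA$ such that
\[
  \Delta h=0\,,\qquad h|_S=g\,,\qquad
  \|h\|_{\cA}\le\|g\|_\infty+\|\Delta_Sg\|_2\,.
\]
\end{lemma}

\begin{proof}
(a) Consider first a single term $f=r^nf_n$. Write
$f_n=\sum_{\ell=0}^nY_\ell$ with $Y_\ell\in\cH_\ell$, and put
\[
  Tf=\sum_{\ell=0}^n
  \frac{r^{n+1}-r^\ell}{(n+1)(n+2)-\ell(\ell+1)}\,Y_\ell(\omega)\,.
\]
This function lies in $\cA$, vanishes on $S$, and has Laplacian
$r^{n-1}f_n$ by \eqref{eq:power}. Because $\ell\le n$, every denominator
is at least $2(n+1)$. Hence, by \eqref{eq:sup}, the Cauchy--Schwarz
inequality, and $\sum_{\ell=0}^n(2\ell+1)=(n+1)^2$,
\[
  \|Tf\|_{\cA}\le\frac1{n+1}\sum_{\ell=0}^n\sqrt{2\ell+1}\,\|Y_\ell\|_2
  \le\|f_n\|_2\le\|f_n\|_\infty\,.
\]
For general $f$, sum over $n$. The series for $Tf$ converges in $\cA$,
hence uniformly, and $\sum_n r^{n-1}f_n$ converges to $f/|\bx|$ in
$L^1(B)$. So all three properties persist.

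(b) Expand $g=\sum_{\ell\ge0}Y_\ell$ in $L^2(S)$, with
$Y_\ell\in\cH_\ell$, and put $h=\sum_{\ell\ge0}r^\ell Y_\ell$. The
constant $Y_0$ is the mean of $g$, so $|Y_0|\le\|g\|_\infty$. By
\eqref{eq:sup} and the Cauchy--Schwarz inequality,
\[
  \sum_{\ell\ge1}\|Y_\ell\|_\infty
  \le\Big(\sum_{\ell\ge1}\frac{2\ell+1}{\ell^2(\ell+1)^2}\Big)^{1/2}
     \Big(\sum_{\ell\ge1}\ell^2(\ell+1)^2\|Y_\ell\|_2^2\Big)^{1/2}.
\]
The first sum on the right telescopes to $1$, and the second equals
$\|\Delta_Sg\|_2^2$. This proves the bound. In particular $h$ is a
uniform limit of harmonic polynomials, so $\Delta h=0$ and $h|_S=g$.
\end{proof}

In what follows, the norm of a tuple is the largest of the norms of its
components, and the lemma is applied componentwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate so that $R_k=0$. Then $V=-Z_k/|\bx|+\widetilde V$ with
$\widetilde V$ real analytic near $0$.

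\smallskip
\noindent\emph{Step 1: A local system.}
By Hardy's inequality \eqref{eq:Hardy}, $V\varphi_i\in L^2(\R^3)$ and
$|W_{ab}|\le2\|\varphi_a\|_{L^2}\|\nabla\varphi_b\|_{L^2}$. From
\eqref{eq:MC1} and the definition of $W_{ab}$,
\begin{align*}
  \Delta\varphi_i&=\Big(-\frac{Z_k}{|\bx|}+\widetilde V\Big)\varphi_i
   +\frac1{\gamma_i}\sum_j\Big(\sum_{a,b}A_{ijab}W_{ab}
   -\lambda_{ij}\Big)\varphi_j\,,\\
  \Delta W_{ab}&=-4\pi\varphi_a\overline{\varphi_b}\,.
\end{align*}
By \eqref{eq:reg}, the first equation shows that the $\varphi_i$ are in
$W^{2,2}_{\rm loc}(\R^3)$ and continuous. The second then shows the same
for the $W_{ab}$.

Collect the real and imaginary parts of all the functions
$\varphi_i-\varphi_i(0)$ and $W_{ab}-W_{ab}(0)$ in one function
$u:\R^3\to\R^m$. Then $u(0)=0$, and near the origin the system takes the
form
\begin{equation}\label{eq:system}
  \Delta u=\frac{F(\bx,|\bx|,u)}{|\bx|}\,,
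\end{equation}
where $F$ is $\R^m$-valued and real analytic near $0\in\R^{4+m}$. Fix
$\delta>0$ so small that \eqref{eq:system} holds for $|\bx|<\delta$,
that $F(\zeta)=\sum_\alpha F_\alpha\zeta^\alpha$ for
$\max_i|\zeta_i|\le\delta$, and that
\[
  K:=\sum_\alpha(1+|\alpha|)\,\|F_\alpha\|\,\delta^{|\alpha|}<\infty\,.
\]

\smallskip
\noindent\emph{Step 2: Choice of a radius.}
By \eqref{eq:polar},
\[
  r^{-2}\Delta_Su=\Delta u-\partial_r^2u-2r^{-1}\partial_ru\,.
\]
Each term on the right is in $L^2(B)$; for the last one, apply
\eqref{eq:Hardy} to $\nabla u$ times a cut-off function. By Fubini's
theorem, $u(r\,\cdot)\in W^{2,2}(S)$ for almost every $r$, and
\[
  \int_0^1\|\Delta_Su(r\,\cdot)\|_2^2\,\frac{dr}{r^2}<\infty\,.
\]
Since $r^{-2}$ is not integrable at $0$, there are arbitrarily small
$\varepsilon>0$ with $\|\Delta_Su(\varepsilon\,\cdot)\|_2\le\delta/4$.
Writing $u_\varepsilon(\bx)=u(\varepsilon\bx)$, fix one for which also
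\[
  \varepsilon\le\delta\,,\qquad \varepsilon K\le\delta/2\,,\qquad
  \|u_\varepsilon\|_{C(B)}\le\delta/4\,.
\]
Lemma~\ref{lem:Dirichlet}(b) gives a harmonic $h\in\cA^m$ with
$h=u_\varepsilon$ on $S$ and $\|h\|_{\cA}\le\delta/2$. By
\eqref{eq:system}, $v=u_\varepsilon$ solves the Dirichlet problem
\begin{equation}\label{eq:D}
  \Delta v=\frac{G(v)}{|\bx|}\,,\quad v|_S=h|_S\,,\qquad
  G(v):=\varepsilon F(\varepsilon\bx,\varepsilon|\bx|,v)\,.
\end{equation}

\smallskip
\noindent\emph{Step 3: A solution in $\cA^m$.}
Let $X$ be either of the Banach algebras $\cA$ and $C(B)$. If
$\zeta,\tilde\zeta\in X^{4+m}$ have norm at most $\delta$, then
$\|\zeta^\alpha\|_X\le\delta^{|\alpha|}$ and, replacing one factor at a
time,
$\|\zeta^\alpha-\tilde\zeta^\alpha\|_X
\le|\alpha|\,\delta^{|\alpha|-1}\|\zeta-\tilde\zeta\|_X$.
Take $\zeta=(\varepsilon\bx,\varepsilon|\bx|,v)$ and
$\tilde\zeta=(\varepsilon\bx,\varepsilon|\bx|,\tilde v)$, where
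$v,\tilde v\in X^m$ have norm at most $\delta$. Summing the series for
$F$ and using $\varepsilon K\le\delta/2$, we find that $G(v)\in X^m$ and
\begin{equation}\label{eq:Lip}
  \|G(v)\|_X\le\tfrac12\delta\,,\qquad
  \|G(v)-G(\tilde v)\|_X\le\tfrac12\|v-\tilde v\|_X\,.
\end{equation}
By \eqref{eq:Lip} with $X=\cA$ and Lemma~\ref{lem:Dirichlet}(a), the map
$v\mapsto h+TG(v)$ is a contraction of the closed ball
$\{\|v\|_{\cA}\le\delta\}\subset\cA^m$ into itself. Its fixed point $v$
solves \eqref{eq:D}.

\smallskip
\noindent\emph{Step 4: The two solutions agree.}
Let $d=\|u_\varepsilon-v\|_{C(B)}$, and let $w$ be any component of
$u_\varepsilon-v$. Then $w|_S=0$, and $|\Delta w|\le d/(2|\bx|)$ by
\eqref{eq:Lip} with $X=C(B)$. Since $\Delta|\bx|=2/|\bx|$, the two
continuous functions
\[
  \pm w-\frac d4\,(1-|\bx|)
\]
have nonnegative Laplacian and vanish on $S$. By the maximum principle
they are nonpositive, so $|w|\le d/4$. Hence $d\le d/4$, that is,
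$u_\varepsilon=v\in\cA^m$.

The real and imaginary parts of $\varphi_j(\varepsilon\,\cdot)$
therefore belong to $\cA$. Applying Proposition~\ref{prop:split} to them
and undoing the scaling, we obtain \eqref{eq:structure} for
$|\bx|<\varepsilon/2$.
\end{proof}

\begin{prop}\label{prop:split}
On the ball $|\bx|<1/2$, every $f\in\cA$ equals
$f^{(1)}+|\bx|f^{(2)}$ with $f^{(1)}$ and $f^{(2)}$ real analytic.
\end{prop}

\begin{proof}
For $|\beta|\le n$ we have $r^n\omega^\beta=|\bx|^{n-|\beta|}\bx^\beta$.
Separating even and odd powers of $|\bx|$ gives
\[
  r^nf_n(\omega)=p_n(\bx)+|\bx|\,q_n(\bx)\,,
\]
where $p_n$ and $q_n$ are homogeneous polynomials of degrees $n$ and
$n-1$, and $q_0=0$. On $S$ their sum is $f_n(\omega)$ and their
difference is $(-1)^nf_n(-\omega)$, so both are bounded there by
$\|f_n\|_\infty$.

We pass to complex arguments by a classical device (see, e.g.,
\cite{MST}). If $p$ is a homogeneous polynomial of degree $\nu$ and
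$\bz\in\C^3$, then $p(\bz)$ is the coefficient of $e^{i\nu\theta}$ in
the trigonometric polynomial
\[
  \theta\mapsto p\big(e^{i\theta}\bz+e^{-i\theta}\overline{\bz}\big)\,.
\]
For $|\bz|\le1/2$ the argument of $p$ here is a real vector in $B$, and
so $|p(\bz)|\le\|p\|_\infty$. Consequently $f^{(1)}=\sum_np_n$ and
$f^{(2)}=\sum_nq_n$ converge uniformly on the ball $|\bz|<1/2$ of
$\C^3$, and are holomorphic there.
\end{proof}

\begin{remark}
The particular equations entered only in Step~1. Thus any $W^{2,2}$
solution of a system \eqref{eq:system} near the origin, with $F$ real
analytic near $(0,0,u(0))$, has the form $u^{(1)}+|\bx|u^{(2)}$ there,
with $u^{(1)},u^{(2)}$ real analytic. This covers the variants mentioned
in \cite{MC}, namely orbitals with spin (each spin component becomes an
unknown) and the Hartree equations. It also covers the linear
one-particle results of \cite{Hill} and \cite[Theorem~1.1]{KS}.
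\end{remark}

\appendix
\section{Spherical harmonics and the Laplacian}\label{sec:app}

We state here the standard facts used in Section~\ref{sec:proof}.

The space $\cH_\ell$ consists of the restrictions to $S$ of real
homogeneous harmonic polynomials of degree $\ell$. It has dimension
$2\ell+1$, and $\Delta_S=-\ell(\ell+1)$ on it. The space $L^2(S)$ is the
orthogonal sum of the $\cH_\ell$, and the restriction to $S$ of a
polynomial of degree at most $n$ lies in
$\cH_0\oplus\cdots\oplus\cH_n$; see \cite[Chapter~IV, \S2]{SW}. The sum
of the squares of an orthonormal basis of $\cH_\ell$ is rotation
invariant, hence equal to its mean $2\ell+1$. The Cauchy--Schwarz
inequality therefore gives
\begin{equation}\label{eq:sup}
  \|Y\|_\infty\le\sqrt{2\ell+1}\,\|Y\|_2\,,\qquad Y\in\cH_\ell\,.
\end{equation}
In polar coordinates,
\begin{equation}\label{eq:polar}
  \Delta=\partial_r^2+2r^{-1}\partial_r+r^{-2}\Delta_S\,,
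\end{equation}
so that for $s\ge1$ and $Y\in\cH_\ell$,
\begin{equation}\label{eq:power}
  \Delta(r^sY)=\big(s(s+1)-\ell(\ell+1)\big)\,r^{s-2}Y\,.
\end{equation}
This holds as an identity of distributions across the origin. Indeed,
$r^sY$ and its gradient are bounded near $0$, so the boundary terms in
Green's formula on a small sphere tend to zero with its radius.

For $f\in W^{1,2}(\R^3)$ and $R\in\R^3$, Hardy's inequality
\cite[p.~169]{RS2} reads
\begin{equation}\label{eq:Hardy}
  \big\|\,|\cdot-R|^{-1}f\big\|_{L^2(\R^3)}
  \le2\,\|\nabla f\|_{L^2(\R^3)}\,.
\end{equation}
Interior $L^2$-regularity for the Laplacian and Sobolev's lemma
\cite[Section~IX.6]{RS2} give
\begin{equation}\label{eq:reg}
  f,\Delta f\in L^2_{\rm loc}(\R^3)\quad\Longrightarrow\quad
  f\in W^{2,2}_{\rm loc}(\R^3)\subset C(\R^3)\,.
\end{equation}
Finally, the maximum principle says that $\max_Bw=\max_Sw$ whenever
$w\in C(B)$ is real and $\Delta w\ge0$ as a distribution. It follows
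from the case of smooth $w$ by mollifying on slightly smaller balls.

\end{document}
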